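# Vanishing viscosity limit to two rarefaction waves separated by vacuum for the full compressible Navier–Stokes equations with hard-sphere transport coefficients and large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the 1-D full compressible Navier–Stokes equations with viscosity and heat conductivity proportional to the square root of the temperature. The far-field states are such that the Riemann solution of the Euler equations consists of two rarefaction waves with a vacuum between them. We prove that every solution converges to this Riemann solution in the energy norm, at an explicit algebraic rate, both as the viscosity vanishes and as time tends to infinity. The initial data need not be small or well prepared. The proof cuts off only the temperature of the wave. Very cold and very hot parts of the gas are then controlled by two-point interaction functionals.

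## 1. Introduction and Main Result

In the Lagrangian mass coordinate, planar flows of a viscous, heat-conducting ideal gas obey the Navier–Stokes (N-S) equations
$$v_t=u_x,\qquad u_t=\sigma_x,\qquad c_v\theta_t=q_x+\sigma u_x,\qquad x\in\mathbb R,\ t>0.\tag{1.1}$$
Here $v>0$, $u$ and $\theta>0$ are the specific volume, velocity and temperature, $c_v=1/(\gamma-1)$ with $\gamma>1$, and
$$p=\frac\theta v,\qquad \sigma=\varepsilon\sqrt\theta\,\frac{u_x}{v}-p,\qquad q=\varepsilon\kappa_0\sqrt\theta\,\frac{\theta_x}{v},\qquad \varepsilon,\kappa_0>0 .$$
This is the Chapman–Enskog law for hard spheres. The initial data are continuous and satisfy
$$(v_0,u_0,\theta_0)-(v_\pm,u_\pm,\theta_\pm)\in H^1(\mathbb R_\pm),\qquad \inf v_0>0,\qquad\inf\theta_0>0.\tag{1.2}$$

For $\varepsilon=0$, (1.1) reduces to the Euler equations. Set $c_\pm=\sqrt{\gamma\theta_\pm}$ and $u_\pm^*=u_\pm\mp2c_\pm/(\gamma-1)$. The Riemann solution with end states $(v_\pm,u_\pm,\theta_\pm)$ contains a vacuum exactly when
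$$u_+^*\ge u_-^*.\tag{1.3}$$
It is then a function of $\xi=x/t$. With $k=\frac{\gamma-1}{\gamma+1}$ and $s_\pm=\min\{1,v_\pm|\xi|/c_\pm\}$, it is given for $\pm\xi>0$ by
$$u^r=u_\pm^*\pm\frac{2c_\pm}{\gamma-1}s_\pm^{k},\qquad\theta^r=\theta_\pm s_\pm^{2k},\qquad p^r=\frac{\theta_\pm}{v_\pm}s_\pm^{1+k},\qquad v^r=\frac{\theta^r}{p^r}.\tag{1.4}$$
The velocity jumps at $x=0$. In physical space this point opens into the vacuum region $u_-^*t\le y\le u_+^*t$.

Away from vacuum, the stability of rarefaction waves and the inviscid limit to them are well studied; see for instance [8,15]. For isentropic flow, Perepelitsa [16] obtained the convergence to rarefaction waves and vacuum, and Jiu–Wang–Xin [9] treated a one-side vacuum with density-dependent viscosity. Huang–Li–Wang [6] proved the inviscid limit to a single wave with one-side vacuum by cutting the wave off along its wave curve. This was extended to the full system by Li–Wang–Wang [12], and to three dimensions by Hou–Liu–Wang–Xu [5].

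In [5,6,12] the data are prepared close to the cut-off wave. It was pointed out in [6] that the cut-off does not apply to two waves with a vacuum in the middle. For the full N-S equations we know of no convergence result in that case, even for prepared data. Multi-dimensional inviscid solutions with this structure were recently constructed by Jia–Luo [7].

We settle the convergence problem for (1.1) with arbitrary data. Let $\Phi(s)=s-1-\log s$, and measure the distance from the Riemann data by
$$e_0=\sum_\pm\int_{\mathbb R_\pm}\Big[\tfrac12(u_0-u_\pm)^2+c_v\theta_\pm\Phi\big(\tfrac{\theta_0}{\theta_\pm}\big)+\theta_\pm\Phi\big(\tfrac{v_0}{v_\pm}\big)\Big]dx .$$
A *strong solution* has $v,\theta>0$ and, on compact time intervals, $(v,u,\theta)-(v_0,u_0,\theta_0)\in C_tH^1$ and $u_t,\theta_t,u_{xx},\theta_{xx}\in L^2_tL^2$.

**Theorem 1.1.** *Assume (1.3). For every $\varepsilon>0$ and all data (1.2), the equations (1.1) have a unique global strong solution. Let*
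$$\frac{4(\gamma-1)}{7\gamma-5}<a<1 .$$
*There is a constant $C$, depending only on $a,\gamma,\kappa_0$ and the end states, such that for all $t>0$*
$$\int_{\mathbb R}\Big[(u-u^r)^2+\big(\sqrt\theta-\sqrt{\theta^r}\big)^2+p^r\big(\sqrt v-\sqrt{v^r}\big)^2\Big]dx\le C(\varepsilon+e_0)^{1-a}(\varepsilon+e_0+t)^a.\tag{1.5}$$

Let $y(x,t)=\int_0^xv_0\,dx'+\int_0^tu(x,t')\,dt'$ be the Eulerian position. Let $w(y,t)=v^{-1}(1,u,c_v\theta+u^2/2)$ be the densities of mass, momentum and energy. The same quantities for the Riemann solution form a continuous function $w^r(y/t)$, which vanishes in the vacuum.

**Theorem 1.2.** *Assume (1.3), and fix the end states.*

(i) *Along any family of solutions with $\varepsilon\to0$ and $e_0\to0$, we have $w(\cdot,t)\to w^r(\cdot/t)$ in $L^1_{\rm loc}(\mathbb R)$ for each $t>0$.*

(ii) *For fixed $\varepsilon>0$ and fixed data (1.2), and for every $L>0$,*
$$\lim_{t\to\infty}\frac1t\int_{|y|\le Lt}|w(y,t)-w^r(y/t)|\,dy=0 .$$

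**Remark 1.3.** The constant in (1.5) is independent of the derivatives and the pointwise bounds of the data. So initial layers of any shape are allowed, including arbitrarily steep approximations of the Riemann data. The two end states may have different entropies. For $\gamma=5/3$ one can take any $a\in(2/5,1)$.

**Remark 1.4.** We do not claim that the rate is optimal. Unlike the convergence in [5,6,12], ours is in integral norms and not in $L^\infty$. The proof uses the hard-sphere exponent $1/2$.

**Remark 1.5.** The large-data existence results for temperature-dependent viscosity in [13,14,17,18] require a high boundary temperature, $\gamma$ close to $1$, or a small viscosity exponent. They do not cover (1.1)–(1.2). Section 4 therefore supplies the existence needed for Theorem 1.1.

We outline the proof. The idea taken from [5], which goes back to [6,12], is to cut off the vacuum at a small level and pay for the resulting losses with the dissipation. A cut-off along the wave curves cannot close the gap $u_+^*-u_-^*$. We therefore keep the exact velocity and pressure, and cut off only the temperature, which multiplies the entropy in the relative energy. The sign structure of this relative energy in a rarefaction fan is classical; see [4,15].

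Large data cause a further difficulty. The conduction error is not controlled where the gas is very cold, nor the viscous error where it is very hot. Both sets carry little mass. We exploit this through interaction functionals modelled on those of Bony [2] and Cercignani [3] in kinetic theory.

We also separate zero and non-zero modes on a thin cell, keeping track of its width; a similar splitting appears in [5]. In Section 4 the cell is a short interval of mass. This replaces the representation formula of Kazhikhov–Shelukhin [10].

The scaling $(x,t)\to(x/\varepsilon,t/\varepsilon)$ reduces Theorem 1.1 to the case $\varepsilon=1$, which we assume except in the proof of Theorem 1.2. We write $f\lesssim g$ for $f\le Cg$, and $\|\cdot\|$ for the norm of $L^2(\mathbb R)$. In Sections 2 and 3, $C$ depends only on $\gamma,\kappa_0$, the end states and the exponent $\iota$ introduced below.

## 2. Preliminaries

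### 2.1. Cut-off rarefaction wave

Fix $\iota\in(0,1)$ and $\delta\ge1$, and put
$$\tau=t+\delta,\qquad B=\delta\Big(\frac\tau\delta\Big)^{\iota},\qquad\Theta_*=\frac{\min\theta_\pm}{2}\Big(\frac B\tau\Big)^{\frac{2k}{1+2k}},\qquad\ell=\frac B{\Theta_*}.$$
For a shift $|b|<\delta$ define
$$(U,P,\Theta^r)=(u^r,p^r,\theta^r)\Big(\frac{x-b}\tau\Big),\qquad\Theta=\max\{\Theta^r,\Theta_*\},\qquad V=\frac\Theta P .$$
We call $\{\Theta^r<\Theta_*\}$ the *layer*, and the rest of the two rarefaction fans the *fan*. Outside these sets $(U,P,\Theta)$ equals the end states.

A bar denotes the average over $b$ with weight $\delta^{-1}\varphi(b/\delta)$, where $\varphi\in C_c^\infty(-1,1)$ is a fixed probability density. We set $\omega=\overline{U_x}$.

**Lemma 2.1.** (i) *We have $U_t+P_x=0$. The derivative $U_x$ is a nonnegative measure of mass $u_+-u_-$, whose only possible atom is at $x=b$. In the fan and in the layer,*
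$$\tau U_xP=(1-k)\Theta^r,\qquad\tau P_t=-(1+k)P,\qquad\tau\Theta_t=-\beta\Theta,$$
*where $\beta=2k$ in the fan and $\beta=2k(1-\iota)/(1+2k)$ in the layer.*

(ii) *Both ends of the layer are at distance $\approx\ell$ from $b$, and $\int_{\rm layer}\Theta\big(1+\log(\Theta/\Theta^r)\big)dx\lesssim B$. In the fan,*
$$U_x\approx\frac{|\Theta_x|}{\sqrt\Theta}\approx\frac{\sqrt\Theta}{|x-b|}\lesssim\frac{\sqrt{\Theta_*}}\ell,\qquad\int_{\rm fan}\frac{\Theta^{3/2}}{|x-b|}dx\lesssim1 .$$

(iii) *We have $\omega\ge0$, $\ \omega+|\omega_x|+\tau|\omega_t|\lesssim1/\delta$ and $\overline P\gtrsim(\delta/\tau)^{1+k}$.*

*Proof.* Parts (i) and (ii) follow directly from (1.4) and $k<1$. In (iii) the bar is a convolution in $x$. We use the total mass of $U_x$, the identity $\omega_t=-\overline P_{xx}$ and the bound $|P_x|\lesssim1/\tau$. Finally, a fixed fraction of the shifts satisfies $|x-b|\gtrsim\delta$. ∎

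### 2.2. Two-point functionals

Introduce the collision frequency, the normalized gradient and the normalized stress,
$$\nu=\frac{\sqrt\theta}v,\qquad g=\frac{|u_x|}{\sqrt\theta}+\frac{|\theta_x|}\theta,\qquad j=\frac\sigma{\sqrt\theta}=(\log v)_t-\nu .$$
The entropy $s=c_v\log\theta+\log v$ satisfies $s_t=(q/\theta)_x+D$, where
$$D=\frac{u_x^2}{v\sqrt\theta}+\frac{\kappa_0\theta_x^2}{v\theta^{3/2}}\approx\nu g^2 .$$
We write $\mathcal D(t)=\int_{\mathbb R}D\,dx$. Note that
$$\frac{|u_x|}v\le\sqrt{\nu D},\qquad\frac{|q|}\theta\le\sqrt{\kappa_0\nu D},\qquad|j|\le\nu(1+g).\tag{2.1}$$

Let $\chi_0\in C_c^\infty(-1,1)$ be even and equal to $1$ near $0$. For two states $(u,\theta)$ and $(u',\theta')$ define
$$W=\varsigma\,\chi_0(\varsigma)\,\chi_0\Big(\log\frac{\theta'}\theta\Big),\qquad\varsigma=\frac{u'-u}{(\theta\theta')^{1/4}} .$$
The function $W$ is antisymmetric, and $\theta\approx\theta'$ on its support. It is bounded, and so are its first and second derivatives along $\sqrt\theta\partial_u$, $\theta\partial_\theta$ and the primed analogues. On the diagonal, $W=W_\theta=0$ and $W_u=-\theta^{-1/2}$. We evaluate the unprimed state at the point $z$ and the primed state at $z'$.

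Let $Z=W\mathfrak h(\theta,\theta',t)$ with $\mathfrak h\ge0$ symmetric. For fixed $z'$, the equations (1.1) give
$$Z_uu_t+Z_\theta\theta_t=\partial_zF+G,\tag{2.2}$$
where
$$F=\sigma Z_u+\frac{qZ_\theta}{c_v},\qquad G=\frac{\sigma u_zZ_\theta-q\,\partial_zZ_\theta}{c_v}-\sigma\,\partial_zZ_u .$$
Put $\mathfrak h_1=\mathfrak h+\theta|\mathfrak h_\theta|$ and $\mathfrak h_2=\mathfrak h_1+\theta^2|\mathfrak h_{\theta\theta}|$. Then $F$ and $G$ vanish off the support of $W$, and
$$|F|\lesssim\nu\mathfrak h+\nu g\mathfrak h_1,\qquad|G|\lesssim\nu g\mathfrak h_1+\nu g^2\mathfrak h_2,\qquad F(z,z)=-\mathfrak hj.\tag{2.3}$$
The same holds in the variable $z'$, with the flux $F'(z,z')=-F(z',z)$.

Let $\Pi(z,z',t)\ge0$ be symmetric and Lipschitz, with $\Pi Z$ compactly supported, and set $\mathcal B=\iint_{z<z'}\Pi Z$. We integrate (2.2) by parts. Each variable produces the same boundary term on the diagonal, so
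$$\Big|\frac{d\mathcal B}{dt}+2\int(\Pi\mathfrak h)|_{z'=z}\,j\,dz\Big|\lesssim\iint\Big(|\Pi_z||F|+\Pi|G|+|\partial_t(\Pi\mathfrak h)||W|\Big).\tag{2.4}$$
In the last term $\partial_t$ acts only on the explicit time dependence.

**Lemma 2.2.** *Let $\zeta(\theta,t)\in[0,1]$ be smooth and vanish near $\theta=\theta_\pm$, with $|\theta\zeta_\theta|+|\theta^2\zeta_{\theta\theta}|+\tau|\zeta_t|\lesssim1$. Put $M=1+|\{x:\zeta>0\}|$ and $M'=\int_{\{\zeta>0\}}\sqrt\theta\,dx$. There are absolutely continuous functions with $|\mathcal B_1|\lesssim M^2$ and $|\mathcal B_2|\lesssim MM'/\delta$ such that*
$$\int\zeta^2\nu\,dx\le\frac{d\mathcal B_1}{dt}+CM^2\Big(\mathcal D+\frac1\tau\Big),\tag{2.5}$$
$$\int\omega\zeta^2\sigma\,dx\le\frac{d\mathcal B_2}{dt}+\frac{CM'}\delta\Big(\mathcal D+\int\zeta^2\nu\,dx+\frac M\tau\Big).\tag{2.6}$$

*Proof.* Write $\zeta'=\zeta(\theta',t)$ and take $\mathfrak h=2\zeta^2\zeta'^2/(\zeta^2+\zeta'^2)$. This weight equals $\zeta^2$ on the diagonal and vanishes unless $\zeta\zeta'>0$. It satisfies
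$$\mathfrak h\lesssim\zeta^2,\qquad\mathfrak h_1\lesssim\zeta,\qquad\mathfrak h_2+\tau|\mathfrak h_t|\lesssim1 .$$
The integration in $z'$ therefore gains a factor $M$. With $\Pi=1$ and $j=u_x/v-\nu$, we obtain from (2.4)
$$2\int\zeta^2\nu\le\frac{d\mathcal B}{dt}+CM\Big(\int\zeta\sqrt{\nu D}+\mathcal D+\frac M\tau\Big).$$
Young's inequality gives (2.5).

For (2.6), multiply $\mathfrak h$ by $(\theta\theta')^{1/4}$ and take $\Pi=\frac12(\omega(z)+\omega(z'))$. The diagonal term in (2.4) is now $2\int\omega\zeta^2\sigma$, and the integration in $z'$ gains $M'$. We conclude by Lemma 2.1(iii) and the inequality $\zeta\nu g\lesssim\zeta^2\nu+D$. ∎

### 2.3. Poincaré type inequalities

For an interval $I$ put
$$A(I)=\int_I\sqrt{Dv}\,dx,\qquad A^+(I)=\int_I\sqrt{(D+\nu)v}\,dx,\qquad\theta_I=\max_I\theta .$$
Note that $A(I)^2\le\mathcal D\int_Iv\,dx$, and that $\int_Iv\,dx$ is the Eulerian length of $I$.

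**Lemma 2.3.** *Take $\mathfrak h=1$. Then $\operatorname{osc}_I\theta^{1/4}\lesssim A(I)$ and $\operatorname{osc}_Iu\lesssim\theta_I^{1/4}A(I)$. Moreover, for $z'\in I$,*
$$\operatorname{osc}_Iu\cdot\sup_{I\times I}|W|\lesssim A(I)^2,\qquad\int_I|F(z,z')+j(z)|\,v\,dz\lesssim A(I)A^+(I).\tag{2.7}$$

*Proof.* The first two bounds follow from $g\approx\theta^{-1/4}\sqrt{Dv}$. Let
$$\varrho=\min\Big\{1,\ \frac{|u'-u|}{\sqrt\theta}+\Big|\log\frac{\theta'}\theta\Big|\Big\}.$$
We claim that $\varrho\lesssim\theta_I^{-1/4}A(I)$ on $I\times I$. If $\theta\ge\theta_I/2$ on $I$, this follows by integrating $g$. Otherwise $A(I)\gtrsim\theta_I^{1/4}$, and the claim is trivial.

The values of $W$ and its derivatives on the diagonal give $|W|\lesssim\varrho$ and $|F+j|\lesssim\nu(1+g)\varrho$. Since $v\nu\theta^{-1/4}(1+g)\approx\sqrt{(D+\nu)v}$, we obtain (2.7). ∎

### 2.4. Known results

We use the following standard facts.

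- Problem (1.1)–(1.2) has a unique local strong solution. It can be continued as long as its $H^1$ distance from the data, $\sup1/v$ and $\sup1/\theta$ stay bounded; see e.g. [17, Section 3].
- Let $\mathsf a(x,t)$ be measurable and lie between two positive constants. If $f_t=(\mathsf af_x+\mathsf b)_x$ in a unit cylinder, then $f$ is Hölder continuous in the half cylinder, with norm $\lesssim\|f\|_\infty+\|\mathsf b\|_\infty$ [11, Chapter III].
- For such $\mathsf a$, the fundamental solution of $f_t=(\mathsf af_x)_x$ has upper and lower Gaussian bounds [1].

In the last two statements the constants depend only on the bounds for $\mathsf a$.

## 3. Vanishing Viscosity Limit

### 3.1. The relative energy

Define
$$\eta=\tfrac12(u-U)^2+c_v\Theta\,\Phi\Big(\frac\theta\Theta\Big)+\Theta\,\Phi\Big(\frac vV\Big),\qquad\mathcal E(t)=\int_{\mathbb R}\overline\eta\,dx .$$
Let $S=c_v\log\Theta+\log V$. Then $\partial\eta/\partial P=v-V$ and $\partial\eta/\partial\Theta=-(s-S)$. Using (1.1) and $U_t+P_x=0$, we find
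$$\eta_t+\Theta D=\Big[(u-U)(\sigma+P)+q\Big(1-\frac\Theta\theta\Big)\Big]_x+U_x\sigma+\Theta_x\frac q\theta+R,\tag{3.1}$$
where
$$R=U_xP+P_t(v-V)-\Theta_t(s-S).$$
The atom of $U_x$ causes no difficulty, since $\sigma$ is continuous in $x$ for a.e. $t$ and $P(b,t)=0$. The singularity of $S$ at $x=b$ is only logarithmic.

Put $X=\theta/\Theta$, $Y=v/V$ and $\vartheta=\Theta^r/\Theta$. By Lemma 2.1(i), in the fan and the layer,
$$\frac{\tau R}\Theta=(1-k)\vartheta-(1+k)(Y-1)+\beta(c_v\log X+\log Y),\qquad\frac{\tau U_xp}\Theta=(1-k)\frac{\vartheta X}Y .$$
Elsewhere $R=U_x=0$. Since $2kc_v=1-k$, we deduce
$$R-U_xp=-\frac\Theta\tau\big[(1-k)\Phi(X/Y)+(1+k)\Phi(Y)\big]\quad\text{in the fan},\tag{3.2}$$
$$R-\tfrac12U_xp\le C\frac\Theta\tau\Big(1+\log\frac1\vartheta\Big)\quad\text{in the layer},\tag{3.3}$$
$$R\le C\frac\Theta\tau(1+\log_+X)\quad\text{everywhere}.\tag{3.4}$$
For (3.3), write $\log X=\log(\vartheta X/Y)+\log Y+\log(1/\vartheta)$. The first two logarithms are absorbed by the negative terms linear in $\vartheta X/Y$ and in $Y$.

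### 3.2. A priori estimates

**Lemma 3.1.** *There are constants $\Lambda_0$ and $C$ with the following property. Suppose that*
$$\delta\ge1+e_0,\qquad\delta\,\Theta_*(T)\ge\Lambda_0\sqrt{B(T)}.\tag{3.5}$$
*Then, for $t\le T$ within the lifespan of the solution,*
$$\mathcal E(t)+\int_0^t\!\!\int\overline\Theta D\,dx\,dt'\le CB(t).\tag{3.6}$$

*Proof.* At $t=0$ we have $\Theta\approx1$, and the wave equals the end states for $|x|\ge C\delta$. Hence $\mathcal E(0)\le C(e_0+\delta)\le C_1\delta$.

We argue under the a priori assumption $\mathcal E\le K_0B$, where $K_0>C_1+1$. We choose $N$ large in terms of $K_0$, and then $\Lambda_0$ large in terms of $K_0$ and $N$. The constants $C$ below do not depend on these three numbers. Put
$$K=B(T),\qquad\lambda=e^{-N}\Theta_* .$$
Since $K\ge\delta$ and $\Theta_*$ is decreasing, (3.5) gives, for $t\le T$,
$$\frac{\sqrt K}{\delta}\le\frac{\Theta_*}{\Lambda_0},\qquad\Theta_*\ge\frac{\Lambda_0}{\sqrt\delta},\qquad\ell\gtrsim\delta\gtrsim\Lambda_0^2.\tag{3.7}$$

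**Step 1. Cold and hot gas.** Let $\zeta_c$ be a smooth function of $\theta/\lambda$ that equals $1$ for $\theta\le\lambda$ and $0$ for $\theta\ge2\lambda$. Let $\zeta_h$ be a smooth function of $\theta/K$ that equals $0$ for $\theta\le K$ and $1$ for $\theta\ge2K$. Both take values in $[0,1]$.

Where $\zeta_c>0$ we have $\eta\gtrsim N\Theta_*$, and where $\zeta_h>0$ we have $\eta\gtrsim\theta$. The quantities in Lemma 2.2 therefore satisfy
$$M_c\lesssim1+\frac{K_0\ell}N,\qquad M_h\lesssim K_0,\qquad M_h'\lesssim K_0\sqrt K.\tag{3.8}$$

**Step 2. The dissipative errors.** With $\chi=1-\zeta_h^2$, write
$$U_x\sigma+R=U_x\zeta_h^2\sigma+\chi U_x\sqrt\theta\,\frac{u_x}v+\chi(R-U_xp)+\zeta_h^2R .$$
By (3.4), (3.7) and (3.8),
$$\int\zeta_h^2R\,dx\le\frac{CM_h'}\tau\le\frac{CB}\tau .$$
We average the second term over $b$. By (2.1) and $\theta\nu=\sqrt\theta\,p$,
$$\chi\omega\sqrt\theta\,\frac{|u_x|}v\le\frac14\overline\Theta D+\chi\alpha_1\overline{U_x}\,p,\qquad\alpha_1=\frac{\omega\sqrt\theta}{\overline\Theta}.$$
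On the support of $\chi$ we have $\alpha_1\lesssim1/\Lambda_0$.

The conduction term in (3.1) is supported in the fan. There $\nu\le(\zeta_c^2+\zeta_h^2)\nu+\chi p/\sqrt\lambda$, so Lemma 2.1(ii) gives
$$\Theta_x\frac q\theta\le\frac14\Theta D+\kappa_0\frac{\Theta_x^2}\Theta\nu\le\frac14\Theta D+\frac{C\Theta_*}{\ell^2}(\zeta_c^2+\zeta_h^2)\nu+\chi\alpha_2U_xp .$$
Here
$$\alpha_2=\frac{C\sqrt\Theta}{|x-b|\sqrt\lambda}\lesssim\frac{e^{N/2}}\delta$$
in the fan, and $\alpha_2=0$ elsewhere. Thus $\alpha_1+\alpha_2$ is as small as we wish on the support of $\chi$.

**Step 3. The pressure term.** We claim that
$$\overline{\int\chi\big[R-(1-\alpha_1-\alpha_2)U_xp\big]dx}\le\frac{CB}\tau.\tag{3.9}$$
The atom contributes a nonpositive amount. The layer contributes at most $CB/\tau$, by (3.3) and Lemma 2.1(ii).

Now consider the fan. If $X/Y\ge10$ or $Y\ge10$, then $X/Y\le2\Phi(X/Y)+2\Phi(Y)$, and the integrand is nonpositive by (3.2). Otherwise $\theta\lesssim\Theta$ and $U_xp\lesssim\Theta/\tau$, so the integrand is at most
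$$\frac C\tau\Big(\frac{\omega\,\Theta^{3/2}}{\overline\Theta}+\frac{\Theta^{3/2}}{|x-b|\sqrt\lambda}\Big).$$
We have $\overline{\Theta^{3/2}}\lesssim\overline\Theta$ and $\int\omega\,dx\lesssim1$. Hence the fan contributes at most $C(1+\lambda^{-1/2})/\tau$. By (3.7), $\lambda^{-1/2}\le\delta\le B$. This proves (3.9).

**Step 4. Closing the estimate.** Steps 2 and 3 yield
$$\frac{d\mathcal E}{dt}+\frac12\int\overline\Theta D\le\frac{CB}\tau+\frac{C\Theta_*}{\ell^2}\int\zeta_c^2\nu+\frac{C\Theta_*}{\ell^2}\int\zeta_h^2\nu+\int\omega\zeta_h^2\sigma.\tag{3.10}$$

For the cold term we use (2.5). The resulting coefficient of $\mathcal D+1/\tau$ is
$$\frac{C\Theta_*M_c^2}{\ell^2}\le C\Big(\frac1{\delta^2}+\frac{K_0^2}{N^2}\Big)\Theta_*\le\frac{\Theta_*}8 .$$
The weight $\Theta_*/\ell^2$ is a power of $\tau$. So the term containing $d\mathcal B_1/dt$ has time integral $O(1+\log(\tau/\delta))$, by an integration by parts.

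For the hot terms we use (2.6) first. The total coefficient of $\int\zeta_h^2\nu$ is then at most the constant $CK_0\sqrt K/\delta$. Next we use (2.5). By (3.7) and (3.8), the coefficient of $\mathcal D+1/\tau$ becomes
$$\frac{CK_0^3\sqrt K}\delta\le\frac{\Theta_*}8,$$
and the boundary terms in time are $O(1)$.

Since $\Theta_*\mathcal D\le\int\overline\Theta D$ and $\int_0^tB/\tau\,dt'\le B/\iota$, integration of (3.10) gives
$$\mathcal E(t)+\frac14\int_0^t\!\!\int\overline\Theta D\le C_2B(t),$$
with $C_2$ independent of $K_0$. We take $K_0=2(C_1+C_2+1)$. The a priori assumption is then strictly improved, and (3.6) follows by continuity. ∎

### 3.3. Proof of Theorems 1.1 and 1.2

**Proof of Theorem 1.1.** Global existence is proved in Section 4. To prove (1.5), fix $T>0$ and put
$$N_0=1+e_0,\qquad n=\frac{4k}{1+2k}+\iota,\qquad\delta=C_3N_0\Big(1+\frac T{N_0}\Big)^{\frac n{1+n}},\qquad C_3\ge1 .$$
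Then $1+T/\delta\le2(1+T/N_0)^{1/(1+n)}$. Consequently
$$\frac{\delta^2\Theta_*(T)^2}{B(T)}\gtrsim\delta\Big(1+\frac T\delta\Big)^{-n}\gtrsim C_3,$$
and (3.5) holds for a large fixed $C_3$. Moreover,
$$B(T)\lesssim N_0\Big(1+\frac T{N_0}\Big)^{\frac{n+\iota}{1+n}} .$$
As $\iota\to0$, this exponent tends to $\frac{4k}{1+6k}=\frac{4(\gamma-1)}{7\gamma-5}$. We fix $\iota$ so that it is at most $a$. It remains to bound the left side of (1.5) at time $T$ by $C(\mathcal E+B)$.

Since $\Phi(s)\ge(\sqrt s-1)^2$, we have
$$\eta\gtrsim(u-U)^2+(\sqrt\theta-\sqrt\Theta)^2+(\sqrt{Pv}-\sqrt\Theta)^2 .$$
In particular $u^2+\theta+Pv\lesssim1+\eta$. Let $C_4$ be a large constant.

For $|x|\le C_4\delta$, Lemma 2.1(iii) gives $p^r\lesssim\overline P$. The integrand in (1.5) is then $\lesssim1+\overline\eta$.

For $|x|>C_4\delta$, either both waves equal the end states, or the ratio of $x/T$ to $(x-b)/\tau$ is $1+O(\delta/|x|)$. Hence
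$$|U-u^r|+|\sqrt\Theta-\sqrt{\theta^r}|\lesssim\frac\delta{|x|}+\sqrt{\Theta_*}\,\mathbf 1_{\rm layer},\qquad|\sqrt P-\sqrt{p^r}|\lesssim\frac\delta{|x|}\sqrt P .$$
The integrand is therefore $\lesssim\eta+\delta^2/x^2+\Theta_*\mathbf 1_{\rm layer}$. Averaging over $b$ and integrating gives the required bound. ∎

**Proof of Theorem 1.2.** Fix $t>0$. By (1.5), $u-u^r\to0$ and $\sqrt\theta-\sqrt{\theta^r}\to0$ in $L^2(\mathbb R)$, and $v\to v^r$ in $L^1_{\rm loc}(\mathbb R\setminus\{0\})$.

The Eulerian position in the Riemann solution is $y^r=v_\pm x+\int_0^tu^r\,dt'$. We have $|\int_0^x(v_0-v_\pm)|\lesssim e_0+\sqrt{e_0|x|}$, so (1.5) gives $y\to y^r$ in $L^2_{\rm loc}$. By monotonicity, the convergence is locally uniform for $x\ne0$.

For a bounded interval $I$,
$$\int_{y(I)}|w-w^r|\,dy=\int_I\Big|\big(1,u,c_v\theta+\tfrac12u^2\big)-v\,w^r(y/t)\Big|dx .$$
The part $|x|\ge h$ tends to zero for each $h>0$. The upper limit of the part $|x|\le h$ is at most
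$$Ch+\int_{y^r(-h)}^{y^r(h)}|w^r|\,dy\le Ch .$$
This proves (i). Statement (ii) is (i) at time $1$ for the rescaled solutions $(v,u,\theta)(t\,\cdot,t\,\cdot)$, whose parameters are $\varepsilon/t$ and $e_0/t$. ∎

## 4. Global existence

Suppose that the maximal existence time $T$ is finite. From now on, constants may depend on $T$ and on the data. Lemma 3.1 with a large $\delta$ gives $\mathcal E\lesssim1$. By Lemma 2.1(iii),
$$\int_0^T\mathcal D\,dt\lesssim1,\qquad\int_I(u^2+\theta+v+|\log v|)\,dx\lesssim1\tag{4.1}$$
for all unit intervals $I$ and all $t<T$.

By Jensen's inequality, the Eulerian length of a unit interval lies between $1/\bar r$ and $\bar r$ for some constant $\bar r$. Lemma 2.3 then gives
$$\sup_x\sqrt\theta+\sup_x|u|\lesssim1+\mathcal D,\qquad\int_I\nu(1+g)v\,dx\lesssim1+\mathcal D\tag{4.2}$$
for intervals $I$ of bounded Eulerian length. Throughout this section $\mathfrak h=1$.

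### 4.1. Bounds for the specific volume

**Lemma 4.1.** *We have $v+1/v\lesssim1$ on $\mathbb R\times[0,T)$.*

*Proof.* Let $x_1<x_2$ and $h=x_2-x_1\le L\le1/2$, and let $x_m$ be the midpoint. We measure $y$ from $y(x_m,t)$ and put
$$I_r=\{|y|\le4r\},\qquad\mathcal N=\int_{I_{\bar r}}\nu\,dx,\qquad\mathcal Q=\mathcal D+\sqrt{\mathcal D\mathcal N},\qquad e=D+\sqrt{\nu D}.$$
The inequalities of Cauchy–Schwarz and Hardy, applied in the variable $y$, give
$$A(I_r)A^+(I_r)\lesssim r\mathcal Q\quad(r\le\bar r),\qquad\int_0^{\bar r}A(I_r)A^+(I_r)\frac{dr}{r^2}\lesssim\mathcal Q.\tag{4.3}$$

**Step 1. The collision frequency.** Let $\phi$ be a Lipschitz bump function of $y$ that equals $1$ on $I_{\bar r}$. Apply (2.4) with $\Pi=\phi(z)\phi(z')$. The support of $\phi$ has bounded mass, so $|\mathcal B|\lesssim1$. By (4.2), the terms with $\Pi_z$ and $\Pi_t$ are $O(1+\mathcal D)$. As in Lemma 2.2,
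$$\int\phi^2\nu\le\frac{d\mathcal B}{dt}+C(1+\mathcal D).$$
Thus $\int_0^T\mathcal N\,dt\lesssim1$, uniformly in $x_m$. It follows that
$$\sup_{x_m}\int_{t_0}^T\mathcal Q\,dt\to0\qquad\text{as }t_0\to T.\tag{4.4}$$

We now make the a priori assumption
$$|\log v(x,t)-\log v(x',t)|\le1\qquad\text{for }|x-x'|\le L.\tag{4.5}$$
The constants below do not depend on $L$. Let $r_0(t)\le\bar r$ be the Eulerian length of the cell $[x_m-h,x_m+h]$. By (4.5), $r_0\approx hv$ on this cell.

**Step 2. The non-zero mode.** Let $\mathring j(x)$ be the mean of $j$ over $[x-h/2,x+h/2]$. For $x=x_1$ or $x_2$ we pair each particle with its mirror image:
$$\mathcal R(x)=\int_0^{h/2}\Big(1-\frac{2s}h\Big)W(x-s,x+s)\,ds,\qquad|\mathcal R|\lesssim h .$$
At the points $(z,z')=(x-s,x+s)$,
$$\partial_zF+\partial_{z'}F'=\frac d{ds}(F'-F)+\partial_{z'}F+\partial_zF' .$$
On the support of $W$ we have $\nu(z)\approx\nu(z')$, by (4.5). Therefore
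$$|\partial_{z'}F|\lesssim[\nu(1+g)](z)\,g(z')\lesssim\sqrt{(D+\nu)(z)\,D(z')},$$
and a symmetric bound holds for $\partial_zF'$. These terms, and the terms $G$, contribute $O(\mathcal Q)$ to $d\mathcal R/dt$.

We integrate the total derivative by parts. At $s=0$ we have $F'-F=2j(x)$. In the remaining integral, (2.7) and (4.3) allow us to replace $F'-F$ by $j(x+s)+j(x-s)$, with an error $O(\mathcal Q)$. Hence
$$\frac{d\mathcal R(x)}{dt}=-2\,(j-\mathring j)(x)+O(\mathcal Q).\tag{4.6}$$

**Step 3. The zero mode.** With $\psi(z)=(1-|z-x_m|/h)_+$ we have
$$\mathring j(x_1)-\mathring j(x_2)=\int\psi_zj\,dz .$$
Write $[f]=\int f\,dz$ and $\langle f_1,f_2\rangle=\iint f_1(z)f_2(z')W$. Suppose that $f_1,f_2\ge0$ are supported in $I_r$ and that $|\partial_zf_i|\lesssim c_iv/r$. By (2.2) and (2.7),
$$\frac d{dt}\langle f_1,f_2\rangle=\langle\partial_tf_1,f_2\rangle+\langle f_1,\partial_tf_2\rangle+[f_2]\int f_{1z}j-[f_1]\int f_{2z}j+\mathrm{Err},\tag{4.7}$$
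where
$$|\mathrm{Err}|\lesssim[f_2]\int f_1e+[f_1]\int f_2e+\big(c_1[f_2]+c_2[f_1]\big)\frac{A(I_r)A^+(I_r)}r .$$

Define
$$\phi_r=\min\{1,(2-|y|/r)_+\},\qquad M_r=[\phi_r],\qquad\pi_r=\frac{\phi_r}{M_r},\qquad m_r=\int\pi_{r,z}\,j\,dz .$$
For $r_0\le r\le2\bar r$ we have $2h\le M_r\lesssim1$, and $M_r\ge1$ when $r\ge\bar r$. Consider
$$\mathcal C=\int_{r_0}^{2r_0}\langle\psi,\pi_r\rangle\frac{dr}r+h\int_{r_0}^{\bar r}\langle\pi_r,\pi_{2r}\rangle\frac{dr}r .$$
By antisymmetry, $\langle\pi_r,\pi_{2r}\rangle=\langle\pi_r,f_r\rangle$, where $f_r=(\phi_{2r}-\phi_r)/M_{2r}$. Also $[f_r]=1-M_r/M_{2r}\le\log(M_{2r}/M_r)$. Hence $|\mathcal C|\lesssim h\log(2/h)$.

The main terms of (4.7) for the two integrands are $\int\psi_zj-hm_r$ and $m_r-m_{2r}$. They telescope to
$$\log2\int\psi_zj\,dz-h\int_{\bar r}^{2\bar r}m_r\frac{dr}r .$$
By (4.2), the last term is $O(h(1+\mathcal D))$. We show that all other terms in $d\mathcal C/dt$ are $O(\mathcal Q)$.

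*The terms* Err. For $\langle\psi,\pi_r\rangle$ we use $\int_{I_{\bar r}}e\lesssim\mathcal Q$ and the first bound in (4.3). For $\langle\pi_r,f_r\rangle$ we may take $c_1=c_2=1/M_r$. Since $h\le M_r$, the part containing $AA^+$ is controlled by the second bound in (4.3). The remaining part is at most
$$h\int_{r_0}^{\bar r}\Big[\Big(\frac1{M_r}-\frac1{M_{2r}}\Big)\int_{I_{\bar r}}e+\frac1{2h}\int(\phi_{2r}-\phi_r)e\Big]\frac{dr}r\lesssim\int_{I_{\bar r}}e\lesssim\mathcal Q,$$
because both integrals in $r$ telescope.

*The motion of the weights.* Since $y_t=u-u(x_m)$, we have $|\partial_t\phi_r|\le(\operatorname{osc}_{\{|y|\le2r\}}u)\,\partial_r\phi_r$. Therefore
$$\|\partial_t\pi_r\|_{L^1}\le2\big(\operatorname{osc}_{\{|y|\le2r\}}u\big)\,\partial_r\log M_r .$$
By (2.7), $\operatorname{osc}_{I_r}u\cdot\sup_{I_r\times I_r}|W|\lesssim r\mathcal D$. These terms thus contribute at most
$$Ch\mathcal D\int_{r_0}^{2\bar r}\partial_r\log M_r\,dr\lesssim h\log(2/h)\,\mathcal D\lesssim\mathcal D .$$

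*The limits of integration.* We have $|dr_0/dt|\le\operatorname{osc}_{I_{r_0}}u$. By (2.7) again, these terms are $O(h\mathcal D)$.

We conclude that
$$\frac{d\mathcal C}{dt}=\log2\,\big(\mathring j(x_1)-\mathring j(x_2)\big)+O\big(\mathcal Q+h(1+\mathcal D)\big).\tag{4.8}$$

**Step 4. Closing the estimate.** Let $f=\log v(x_1)-\log v(x_2)$. By (4.6), (4.8) and $(\log v)_t=j+\nu$,
$$\frac{df}{dt}=\frac{d\mathcal J}{dt}+\nu(x_1)-\nu(x_2)+O\big(\mathcal Q+h(1+\mathcal D)\big),\qquad|\mathcal J|\lesssim h\log\frac2h .$$
Suppose that $f\ge1/2$ and $\nu(x_1)>\nu(x_2)$. Then $\theta(x_1)\ge2\theta(x_2)$. Lemma 2.3 gives $\sqrt{\theta(x_1)}\lesssim r_0\mathcal D$, that is, $\nu(x_1)\lesssim h\mathcal D$. So $\nu(x_1)-\nu(x_2)\le Ch\mathcal D$ whenever $f\ge1/2$. The same argument applies to $-f$.

Using (4.4), choose $t_0$ so that $C\int_{t_0}^T\mathcal Q\,dt\le1/8$. Then choose $L$ so small that $|f(t_0)|\le1/2$ for all admissible pairs, and that the terms containing $h$ contribute at most $1/8$. We integrate from the last time at which $|f|\le1/2$. This gives $|f|\le3/4$ for as long as (4.5) holds.

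By continuity, (4.5) holds on all of $[t_0,T)$. Together with (4.1), this proves the lemma. ∎

### 4.2. Bounds for the velocity and the temperature

We have $\sigma u_x\ge-\theta^{3/2}/(4v)\ge-C\theta^{3/2}$. The minimum principle therefore gives $\theta\gtrsim(1+t)^{-2}$.

On a unit interval $I$, we have $\operatorname{osc}_I\theta^{3/4}\lesssim\int_I\sqrt{D\theta}\lesssim\sqrt{\mathcal D}$. Thus
$$\int_0^T\sup_x\theta^{3/2}\,dt\lesssim1 .$$

For $n\ge n_0=\|u_0\|_\infty+1$, let $A_n=\{(x,t):u>n\}$. Since $\mathcal E\lesssim1$, the integral of $1+\theta$ over each time slice of $A_{n_0}$ is bounded. Hence $\iint_{A_{n_0}}\theta^{5/2}\lesssim1$. We test the momentum equation with $(u-n)_+$ and use the embedding $L^\infty_tL^2\cap L^2_t\dot H^1\subset L^6_{t,x}$. This gives
$$\|(u-n)_+\|_{L^6_{t,x}}^2\lesssim\iint_{A_n}\theta^{3/2}\lesssim|A_n|^{2/5}.$$
Consequently $|A_{n'}|\lesssim(n'-n)^{-6}|A_n|^{6/5}$ for $n'>n$. By Stampacchia's iteration, $u$ is bounded above. The same argument for $-u$ gives $|u|\lesssim1$.

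**Lemma 4.2.** *We have $\theta\lesssim1$ on $\mathbb R\times[0,T)$.*

The proof is given in the appendix. The momentum equation is now uniformly parabolic. By Section 2.4, $u$ is uniformly Hölder continuous on $\mathbb R\times[T/2,T)$.

### 4.3. First-order estimates

Let $p_0(x)$ be smooth and equal to $\theta_\pm/v_\pm$ for $\pm x\ge1$. Put $\hat\sigma=\sigma+p_0$. Then
$$u_x=\hat\sigma/\nu+\mathsf n,\qquad\mathsf n=(\theta-p_0v)/\sqrt\theta .$$
Since $\mathcal E\lesssim1$, the function $\mathsf n$ is bounded in $L^2\cap L^\infty$. Also $|(1/\nu)_t|+|\mathsf n_t|\lesssim|u_x|+|\theta_t|$. Define
$$\mathcal X=\int\frac{\hat\sigma^2}\nu\,dx,\qquad\mathcal Y=\int q^2v\,dx\lesssim\mathcal D .$$
Test the temperature equation with $\kappa_0\sqrt\theta\,\theta_t$, and the identity $u_{xt}=\sigma_{xx}$ with $\hat\sigma$. After the usual mollification in time, we obtain
$$\frac{d\mathcal Y}{dt}+c\|\theta_t\|^2\le C\big(1+\mathcal X+\|\hat\sigma\|_{L^4}^4\big)+C\big(1+\|\hat\sigma\|_{H^1}\big)\mathcal Y,$$
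$$\frac{d\mathcal X}{dt}+\|\hat\sigma_x\|^2\le\frac c2\|\theta_t\|^2+C\big(1+\mathcal X+\|\hat\sigma\|_{L^4}^4\big).$$

Let $u^\rho$ be the mollification of $u$ in $x$ at scale $\rho$. Then
$$\int\frac{\hat\sigma^4}\nu=-3\int(u-u^\rho)\hat\sigma^2\hat\sigma_x+\int\hat\sigma^3(u^\rho_x-\mathsf n).$$
It follows that
$$\|\hat\sigma\|_{L^4}^4\le C\|u-u^\rho\|_\infty^2\|\hat\sigma_x\|^2+C_\rho\mathcal X .$$
We fix $\rho$ small, using the Hölder continuity of $u$. For $t\ge T/2$,
$$\frac d{dt}(\mathcal X+\mathcal Y)+\frac12\|\hat\sigma_x\|^2\le C(1+\mathcal Y)(1+\mathcal X+\mathcal Y).$$
Since $\mathcal Y\in L^1(0,T)$, Gronwall's inequality bounds $\|u_x\|$, $\|\theta_x\|$ and $\int_0^T\|\hat\sigma\|_{H^1}^2dt$.

Finally,
$$(\log v)_{xt}+\nu(\log v)_x=\frac{\sigma_x}{\sqrt\theta}+O\big((1+|\sigma|)|\theta_x|\big),$$
so $\|v_x\|$ is bounded as well. The solution can therefore be continued beyond $T$. This contradiction completes the proof of Theorem 1.1. ∎

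### 4.4. Appendix: Proof of Lemma 4.2

If $\theta$ is unbounded, there are points with $t_0\ge T/2$ at which $H=\theta(x_0,t_0)=\max_{t\le t_0}\theta$ is arbitrarily large. Put
$$s=\sqrt H\,(t-t_0),\qquad\mathsf a=\nu/\sqrt H\lesssim1,\qquad Q_\rho=\{|x-x_0|\le\rho,\ -\rho^2\le s\le0\}.$$
Then
$$u_s=\big(\mathsf au_x-p/\sqrt H\big)_x,\qquad c_v\theta_s=\kappa_0(\mathsf a\theta_x)_x+f,\qquad-CH\le f\le2\mathsf au_x^2+CH .$$
Let $r$ be the largest radius for which $\theta\ge H/2$ on $Q_r$. By continuity and (4.1), $0<r\lesssim1/H$. We show that $\theta\ge H/2$ on $Q_{2r}$ when $H$ is large, which is a contradiction.

**Step 1. The source.** Let $J$ be an interval of length $\rho\le4r$. The local energy inequality for $u$ gives
$$\int_{-\rho^2}^0\!\int_Jf_+\lesssim\rho\big(\operatorname{osc}^2u+\rho^2H\big)\lesssim\rho,$$
where the oscillation is taken over the doubled cylinder. In $Q_r$ the equation for $u$ is uniformly parabolic, and $rp/\sqrt H\lesssim1$. By the Hölder estimate, the bound improves to $\rho(\rho/r)^{c}$ for some $c>0$ when $\rho\le r/8$ and $J\subset\{|x-x_0|\le r/4\}$.

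**Step 2. A measure estimate.** The function $\mathsf z=\min\{H-\theta,H/2\}$ is nonnegative and vanishes at $(x_0,0)$. It satisfies
$$c_v\mathsf z_s-\kappa_0(\tilde{\mathsf a}\mathsf z_x)_x\ge-f_+,\qquad\tilde{\mathsf a}=v^{-1}\max\{\theta/H,1/2\}^{1/2}\approx1 .$$
Let $\Gamma(x,s)$ be the adjoint fundamental solution with pole $(x_0,0)$. By Step 1 and the upper Gaussian bound, the integral of $\Gamma f_+$ over the strip $-\rho^2\le s\le-\rho^2/4$ is at most $C\big((\rho/r)^c+e^{-cr^2/\rho^2}\big)$. We sum over dyadic $\rho\le4r$ and obtain
$$\int\Gamma\,\mathsf z(x,s)\,dx\lesssim\int_s^0\!\!\int\Gamma f_+\lesssim1,\qquad-16r^2\le s<0 .$$
Fix $\epsilon>0$. The lower Gaussian bound gives $\Gamma\ge c_\epsilon/r$ on $Q_{4r}\cap\{s\le-\epsilon r^2\}$. Hence
$$r^{-3}\big|\{\theta<3H/4\}\cap Q_{4r}\big|\le8\epsilon+C_\epsilon/H.\tag{4.9}$$

**Step 3. De Giorgi's iteration.** For $n\ge0$ let
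$$H_n=H\big(\tfrac12+2^{-n-2}\big),\qquad r_n=2r(1+2^{-n}),\qquad Y_n=r^{-3}\big|\{\theta<H_n\}\cap Q_{r_n}\big| .$$
Let $\phi_n$ be a parabolic cut-off between $Q_{r_{n+1}}$ and $Q_{r_n}$. We test the temperature equation with $(H_n-\theta)_+\phi_n^2$, using $\mathsf a\lesssim1$ and $f\ge-CH$.

Put $w_n=(H_n-\max\{\theta,H/2\})_+/H$. We have $\mathsf a\gtrsim1$ wherever $\partial_xw_n\ne0$. The energy inequality and the $L^6$ embedding therefore give
$$\|w_n\phi_n\|_{L^6}^2\lesssim4^nrY_n .$$
On $\{\theta<H_{n+1}\}$ we have $w_n\ge2^{-n-3}$. Thus $Y_{n+1}\le C^{n+1}Y_n^3$.

By (4.9), $Y_0$ is as small as we wish if we take $\epsilon$ small and then $H$ large. So $Y_n\to0$, and $\theta\ge H/2$ on $Q_{2r}$. ∎
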